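# A short proof of the Chen–Elia degrees-of-freedom theorem by reflecting the estimation error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the degrees-of-freedom (DoF) region of the symmetric two-user MIMO broadcast channel (BC) and interference channel (IC) with evolving feedback. The converse compares a receiver with its mirror image, obtained by reflecting the Gaussian estimation error. Achievability uses one closed-form parameter choice and one union bound. Each argument treats the BC and IC together. We also show that the published statement needs two corrections, and we make them.

## 1. Known results and what is new

The theorem is due to Chen and Elia [1]. Their converse quotes an entropy-difference inequality [3, Proposition 4] and the IC sum bound of [9]. Their achievability proof imports a power allocation from [2], checks six corner points in three cases, and then modifies the scheme for the IC.

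The closest other proofs I know are these.

- Yi, Yang, Gesbert and Kobayashi [4] treat arbitrary antenna numbers, with perfect delayed feedback and constant current feedback quality. Their converse extends [6] and combines an extremal entropy inequality with bounds on ergodic MIMO capacity. One parametrized block-Markov scheme achieves their whole region.
- Gou and Jafar [5] give an elementary converse using a statistically equivalent virtual receiver. It covers two transmit antennas, single-antenna receivers and fading that is i.i.d. in time.

The proof below makes two simplifications.

1. **Converse.** We move the noise to the transmitter and reflect the estimation error. The key inequality then follows from the chain rule and a linear change of variables. No extremal inequality or optimization over covariance matrices is needed. The sum bounds follow from the same calculation.
2. **Achievability.** After one substitution, the outer bound is exactly the condition that each transmitter can describe the interference it causes. We need no corner points, no multiple-access coding theorem and no separate IC scheme.

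Virtual receivers and statistical equivalence appear in [5, 8]. The coding architecture, which forwards quantized interference and decodes backward, comes from [2, 4, 6, 7]. What I claim as new is the reflection converse and the shortened analysis of that architecture. The proofs use only textbook facts about entropy, probability and matrices.

## 2. Model and theorem

Transmitters have $M$ antennas and receivers have $N$. Throughout, $\{i,j\}=\{1,2\}$. The IC is
$$y_{i,t}=H^{ii}_t x_{i,t}+H^{ij}_t x_{j,t}+z_{i,t}.$$
The BC is $y_{i,t}=H^{(i)}_t x_t+z_{i,t}$, and for it we put $H^{i1}_t=H^{i2}_t=H_t^{(i)}$. Noise is i.i.d. standard complex Gaussian. Let $\mathbf H_t$ be the whole channel matrix, of size $2N\times M$ for the BC and $2N\times 2M$ for the IC.

Let $\mathcal F_t$ consist of all estimates, of past, present or future channels, delivered by time $t$. Let $\Omega$ consist of all channels and all estimates. The two messages, the noise and $\Omega$ are independent, and the receivers know $\Omega$. An input at time $t$ is a function of $\mathcal F_t$ and the transmitter's message(s), with mean power at most $P$. The DoF region is the closure of the set of limits of $(R_1,R_2)/\log P$ over achievable rates.

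The link $H^{ij}_t$ has a current estimate $\hat H_{i,t}$, available at time $t$, and a delayed estimate $\check H_{i,t}$, available at time $t+\eta$ for a fixed $\eta$. Their quality exponents are given numbers $0\le\alpha_{i,t}\le\beta_{i,t}\le1$, with time averages $\bar\alpha_i,\bar\beta_i$.

**(A1) Error model.** The error $E_{i,t}=H^{ij}_t-\hat H_{i,t}$ is independent of $\mathcal F_t$. Its entries are i.i.d. $\mathcal{CN}(0,\sigma_{i,t}^2)$, with $\sigma_{i,t}^2=P^{-\alpha_{i,t}+o(1)}$. The delayed error has mean square at most $P^{-\beta_{i,t}+o(1)}$. Both $o(1)$ terms are uniform in $t$.

**(A2) Generic, ergodic fading.** Let $\kappa_t$ be the largest of $1$, $\|\mathbf H_t\|$, the reciprocal moduli of the minors of $\mathbf H_t$, and the normalized errors
$$P^{\alpha_{i,t}/2}\|E_{i,t}\|,\qquad P^{\beta_{i,t}/2}\|H_t^{ij}-\check H_{i,t}\|.$$
For some $r(P)=o(\log P)$,
$$\mathbb E\log\kappa_t\le r(P)\ \text{ for all }t,\qquad 
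\Pr\Big\{\frac1n\sum_{t\le n}\log\kappa_t>r(P)\Big\}\to0\ \text{ as }n\to\infty .$$

Assumption (A1) is the model of [1], and (A2) spells out the regularity left implicit there. Given (A1), it holds for Rayleigh fading whenever $\log\kappa_t$ obeys the weak law of large numbers. Some such condition is needed to exclude identical receivers, or a random channel frozen forever.

**(A3) Only when $M>2N$,** at least one of the following holds.

- **(a)** Time is divided into fixed blocks, possibly of length one, on which $\mathbf H_t$ is constant. The error $E_{i,t}$ is independent of the triple ($\mathcal F_t$, the channels of earlier blocks, $H^{jj}_t$).
- **(b)** The error $E_{i,t}$ is independent of $(\mathcal F_t,\mathbf H_1,\dots,\mathbf H_{t-1})$.

With independent links, (a) covers the three models named in [1]: i.i.d. fading, correlated fading predicted from past channels, and block fading with successively refined estimates. Alternative (b) allows arbitrary dependence between the two users' errors.

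Put
$$\nu=\min(M,N),\quad m=\min(M,2N),\quad k=m-\nu,\quad 
\rho=\begin{cases}\nu&\text{(BC)},\\ \min(2M,N)&\text{(IC)}.\end{cases}$$

**Theorem.** *Assume (A1)–(A3).*

*If $M\le N$, the DoF region is $\{d\ge0:\ d_1,d_2\le M,\ d_1+d_2\le\rho\}$.*

*If $M>N$ and*
$$\min(\bar\beta_1,\bar\beta_2)\ \ge\ \min\Big\{1,\ \frac{N(1+\bar\alpha_1+\bar\alpha_2)}{m+N},\ \frac{N(1+\min(\bar\alpha_1,\bar\alpha_2))}{m}\Big\},\tag{1}$$
*then the DoF region of both the BC and the IC consists of all $d\ge0$ with*
$$d_i\le N,\qquad d_1+d_2\le m,\qquad \frac{d_i}{N}+\frac{d_j}{m}\le1+\frac km\,\bar\alpha_i\qquad(i=1,2).\tag{2}$$
*The converse does not need (1). In the IC, each transmitter needs estimates only of its own cross link.*

This is Theorem 1 of [1], with two corrections.

- For the IC with $M<N$, the two weighted bounds printed in [1] are false and have been deleted.
- For $M>2N$, the statement is false if independence is assumed only from the estimates. This is why (A3) is present.

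Section 6 gives both counterexamples. For $M\le2N$ we allow any dependence across time and users that is consistent with (A1) and (A2).

## 3. The converse

Write $L=\log P$. The symbol $\lesssim$ hides $o(L)$ per time slot, uniformly in $t$ and in the code, together with Fano's $o(n)$ term. By (A2), terms of size $O(1+\mathbb E\log\kappa_t)$ per slot can be dropped. In particular, the Gaussian maximum-entropy bound and Jensen's inequality show that a noisy observation through a channel submatrix of rank $s$ has entropy $\lesssim sL$ per slot. Giving each receiver the other message then yields $d_i\le\nu$.

### Moving the noise to the transmitter

**Lemma 1.** *Let $X,Z,Z^\circ$ be independent, with $X$ of finite power and $Z,Z^\circ$ standard Gaussian. Put $S=X+Z^\circ$. If $T$ has full row rank and $A=\Lambda T$, then*
$$I(X;AX+Z)\le h(TS)-\log\det(\pi e\,TT^*)+\log\det(I+AA^*),\tag{3}$$
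$$h(TS)\le h(TX+Z)+\log\det(I+TT^*).\tag{4}$$

*Proof.* If $V,V'$ are conditionally independent given $X$, then
$$I(X;V)\le I(X;V')+I(X;V\mid V')\le I(X;V')+h(V-\Lambda V')-h(V\mid X).$$
For (3), take $V=AX+Z$ and $V'=TS$, so that the difference is $Z-AZ^\circ$. For (4), take $V=TS$, $V'=TX+Z$ and the identity in place of $\Lambda$, so that the difference is $TZ^\circ-Z$. ∎

Let $X_t$ be the BC input, or the input of transmitter 2 in the IC. Given $(W_1,\Omega)$, where $W_1$ is the first message, the other IC input is known and can be subtracted. So in both channels the receivers then see $H_t^{12}X_t$ and $H_t^{22}X_t$ in noise.

Put $S_t=X_t+Z_t^\circ$, with fresh standard Gaussian noise. Let $H_t$ be the first $\nu$ rows of $H_t^{12}$. Define a $k\times M$ matrix with orthonormal rows by
$$Q_t=\begin{cases}\text{the first $k$ rows of }I_M,&M\le2N,\\ (H_t^{22}H_t^{22*})^{-1/2}H_t^{22},&M>2N,\end{cases}
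\qquad\text{and put}\quad T_t=\begin{bmatrix}H_t\\Q_t\end{bmatrix}.$$
The row space of $T_t$ contains that of $H^{22}_t$. By Cauchy–Binet, $\det(T_tT_t^*)\ge\kappa_t^{-2N-2}$.

Let $\Pi_t$ be the orthogonal projector with the same kernel as $T_t$. Given $\Omega$, the vectors $\Pi_tS_t$ and $T_tS_t$ determine each other. Define
$$U_t=(W_1,\Pi_1S_1,\dots,\Pi_{t-1}S_{t-1}),$$
$$a_t=h(H_tS_t\mid U_t,\Omega),\qquad b_t=h(Q_tS_t\mid H_tS_t,U_t,\Omega),$$
with $b_t=0$ if $k=0$.

Apply Fano's inequality, and then Lemma 1 to block-diagonal matrices, conditionally on $(W_1,\Omega)$:
$$nR_1\lesssim n\rho L-h(y_1^n\mid W_1,\Omega)\lesssim n\rho L-h\big((H_tS_t)_{t\le n}\mid W_1,\Omega\big)\le n\rho L-\sum_t a_t,\tag{5}$$
$$nR_2\lesssim I(X^n;y_2^n\mid W_1,\Omega)\lesssim h\big((T_tS_t)_{t\le n}\mid W_1,\Omega\big)=\sum_t(a_t+b_t).\tag{6}$$
If $M<N$, the middle step of (5) also discards $N-M$ output coordinates. This is allowed because their conditional entropy is at least that of their noise, which is positive.

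Since $b_t\lesssim kL$, adding (5) and (6) gives
$$d_1+d_2\le\rho+k.$$
This is the sum bound in every case, and it finishes the converse for $M\le N$.

### The reflection

**Lemma 2.** *If $M>N$, then $b_t\lesssim\frac kN a_t+k\alpha_{1,t}L$.*

Given the lemma, add $m/N$ times (5) to (6). Since $m=N+k$ and $\rho=N$, the $a_t$ cancel and
$$\frac mN d_1+d_2\le m+k\bar\alpha_1 .$$
Exchanging the users gives the rest of (2).

*Proof of Lemma 2.* We treat $M\le2N$ and (A3a) here. Section 5 treats (A3b).

The inputs up to time $t$ are functions of the messages and $\mathcal F_t$. Therefore
$$\text{the law of }(X_t,U_t)\text{ given }\Omega\text{ depends only on }K=(\mathcal F_t,\Pi_1,\dots,\Pi_{t-1}).\tag{7}$$
Drop the indices $t$ and $1$, and condition all entropies on $(U,\Omega)$. Write $H=\hat H+E$ and $Y=HS\in\mathbb C^N$.

The $N$ numbers $h(Y_l\mid Y_1,\dots,Y_{l-1})$ sum to $a$. Let $J$ index the $k$ smallest. By the chain rule, and because conditioning reduces entropy,
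$$h(Y_J\mid Y_{J^c})\le\frac kN\,a.\tag{8}$$

Obtain $E'$ from $E$ by multiplying the rows in $J$ by the unitary reflection $I-2Q^*Q$. Put $H'=\hat H+E'$ and $Y'=H'S$. Then
$$Y'_{J^c}=Y_{J^c},\qquad Y_J-Y'_J=2\Gamma\,QS,\qquad\text{where }\Gamma=E_JQ^*.$$

We claim that $(H',K)$ and $(H,K)$ have the same law.

- If $M\le2N$, then $Q$ is constant and every $\Pi_s=I$. The claim follows from (A1) and the unitary invariance of Gaussian rows.
- Under (A3a), condition on $\mathcal F_t$, the earlier blocks and $H^{22}_t$. This fixes $\hat H$ and $Q$, and $H,H'$ have the same conditional law. It also fixes all of $K$ except the projectors of the current block. Their kernel is $\ker H\cap\ker Q=\ker H'\cap\ker Q$, so the reflection leaves them unchanged.

By (7), the claim gives $h(Y')=h(Y)$. Hence
$$h(Y_J\mid Y_{J^c})=h(Y'_J\mid Y_{J^c})\ \ge\ h(Y'_J\mid Y)=h(2\Gamma QS\mid Y)=b+\mathbb E\log|\det2\Gamma|^2.\tag{9}$$
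Since $Q$ is independent of $E$, the matrix $\Gamma/\sigma$ is a standard $k\times k$ Gaussian matrix. So the last term is $k\log\sigma^2+O(1)=-k\alpha L+o(L)$. Combine (8) and (9). ∎

## 4. Achievability

We use two separate encoders, each with amplitude at most $\sqrt P/2$. The BC transmitter sends their sum, so one construction serves both channels.

Assume $M>N$ until the last paragraph of this section. Use only $m$ antennas per transmitter, and restrict all matrices accordingly.

### Parameters

Take $d$ satisfying (2). The region is convex and contains $(N,0)$ and $(0,N)$, so we may increase $d$ until $d_1+d_2\ge N$. Define
$$\delta=\frac{d_1+d_2-N}{k},\qquad c_j=N-d_i,\qquad q_j=N(\delta-\bar\alpha_i)^+,\qquad p_j=k\delta+q_j .$$
Encoder $j$ will send a private stream of $p_j$ DoF and a common stream of $c_j$ DoF. It spends $q_j$ of the common stream describing interference.

Substituting $d_j=N+k\delta-d_i$ turns the weighted bound in (2) into $N(\delta-\bar\alpha_i)\le N-d_i$. So (2) says exactly that
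$$\delta\le1,\qquad q_1\le c_1,\qquad q_2\le c_2 .$$
The definitions also give
$$c_1+c_2=N-k\delta,\qquad p_j+c_1+c_2=N+q_j,\qquad p_j+c_j-q_j=d_j.\tag{10}$$

Thus $N-k\delta\ge q_1+q_2$. The right side is at least $N(2\delta-\bar\alpha_1-\bar\alpha_2)$ and at least $N(\delta-\min_i\bar\alpha_i)$. Hence $\delta$ is at most each of the three terms on the right of (1), and so
$$\delta\le\min(\bar\beta_1,\bar\beta_2).$$
This is the only use of (1). By moving $d$ slightly toward $(N/2,N/2)$, we may also assume $q_j<c_j$.

For encoder $j$, put
$$\delta_t=\begin{cases}\lambda\alpha_{i,t},&\delta\le\bar\alpha_i,\\ \alpha_{i,t}+\lambda(\beta_{i,t}-\alpha_{i,t}),&\delta>\bar\alpha_i,\end{cases}\qquad \gamma_t=(\delta_t-\alpha_{i,t})^+,$$
where $\lambda\in[0,1]$ is chosen so that $\delta_t$ has average $\delta$. Then $\delta_t\le\beta_{i,t}$, and $N\gamma_t$ has average $q_j$.

Let $\Theta$ project orthogonally onto a $k$-dimensional subspace of $\ker\hat H_{i,t}$. The precoder is
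$$V_{j,t}=P^{\delta_t/2}\,\Theta+P^{\gamma_t/2}(I-\Theta).$$

### Encoding

Fix a small $\varepsilon>0$ and an integer $B$. Take $P$ large, and then let $n\to\infty$. Constants in $O(\cdot)$ depend only on $M$ and $N$.

Use $B+1$ frames of $n$ slots, each followed by $\eta$ idle slots in which the delayed estimates arrive. The averages of the exponents over each frame tend to their long-run averages. Call a slot *good* if $\kappa_t\le P^\varepsilon$. By (A2), with probability tending to one at most $\varepsilon n$ slots are not good. We work on this event.

For each frame, encoder $j$ has a fresh common codebook of size $\lceil P^{n(c_j-C_0\varepsilon)}\rceil$ and a fresh private codebook of size $\lceil P^{n(p_j-C_0\varepsilon)}\rceil$. The constant $C_0$ is chosen below. All code symbols are independent and uniform on the ball of radius $1/4$ in $\mathbb C^m$. With common codeword $w_j$ and private codeword $u_j$, the encoder sends
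$$x_{j,t}=\sqrt P\,w_{j,t}+V_{j,t}u_{j,t}.$$

After the frame it computes $\check H_{i,t}V_{j,t}u_{j,t}$. If this vector has norm at most $P^{\varepsilon+\gamma_t/2}$, it is rounded to the nearest Gaussian-integer vector $v_{j,t}$. Otherwise $v_{j,t}=0$.

In a good slot the norm condition always holds, because
$$\|\check HV\|\le\|\hat HV\|+\|\check H-\hat H\|\,\|V\|\le2P^{\varepsilon+\gamma_t/2}+2P^{\varepsilon+(\delta_t-\alpha_{i,t})/2}\le4P^{\varepsilon+\gamma_t/2}.$$
Since $\delta_t\le\beta_{i,t}$, in a good slot we also have
$$|v_{j,t}-H_t^{ij}V_{j,t}u_{j,t}|=O(P^\varepsilon).\tag{11}$$

Over one frame, the sequence $v_j$ ranges over a fixed set of at most $P^{n(q_j+O(\varepsilon))}$ values. As $q_j<c_j$, it fits into the common index of the next frame, leaving $c_j-q_j-O(\varepsilon)$ DoF for fresh data. Private indices carry only fresh data. In the last frame, put $u_j=v_j=0$.

By (10), user $j$ is sent $\frac B{B+1}(d_j-O(\varepsilon))$ DoF.

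### Decoding

Receiver $j$ works backward through the frames. In each it decodes both common indices and its own private index. It already knows $v_1,v_2$ from the following frame, so it can form
$$o_t=\begin{bmatrix}y_{j,t}-v_{i,t}\\ v_{j,t}\end{bmatrix}.$$
For each candidate triple $(w_1,w_2,u_j)$ it computes
$$s_t=\begin{bmatrix}\sqrt P\,H_t^{j1}w_{1,t}+\sqrt P\,H_t^{j2}w_{2,t}+H_t^{jj}V_{j,t}u_{j,t}\\ H_t^{ij}V_{j,t}u_{j,t}\end{bmatrix}.$$
It accepts the triple if
$$\sum_{t\text{ good}}|o_t-s_t|^2\le nP^{3\varepsilon}.$$
By backward induction, it suffices to bound the error probability in each frame when the true $v_1,v_2$ are used. The true triple is accepted with probability tending to one, by (11) and the law of large numbers for the noise.

For false triples we need one estimate. If the density of $u$ is at most $C$ times the standard Gaussian density, then for every $y$ and $A$,
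$$\mathbb E\,e^{-|y-Au|^2}\le\frac{C}{\det(I+AA^*)}.\tag{12}$$
Indeed, for Gaussian $u$ the left side is $\pi^{\dim y}$ times the density of $\mathcal{CN}(0,I+AA^*)$ at $y$.

Condition on $\Omega$, the noise, and the transmitted indices and codewords of the frame. The indices do not depend on this frame's codebooks, so the unsent codewords are still i.i.d. By Markov's inequality, a false triple is accepted with probability at most
$$e^n\prod_{t\text{ good}}\mathbb E\exp\big(-P^{-3\varepsilon}|o_t-s_t|^2\big).$$

In a good slot every channel minor has modulus at least $P^{-\varepsilon}$. So (12) and Cauchy–Binet bound each factor as follows, up to $P^{O(\varepsilon)}$.

1. **Only common indices are wrong.** Averaging over one wrong common symbol gives $P^{-N}$.
2. **Only the private index is wrong.** The wrong symbol passes through $V_{j,t}$ and then a $2N\times m$ channel matrix of rank $m$. This gives $|\det V_{j,t}|^{-2}=P^{-k\delta_t-N\gamma_t}$.
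3. **Both kinds are wrong.** First average over a wrong common symbol, which appears only in the top block. This gives $P^{-N}$, uniformly in the other symbols. Then average the bottom block over the private symbol. Since $V_{j,t}V_{j,t}^*\succeq P^{\gamma_t}I$, this gives a further $P^{-N\gamma_t}$.

Multiply over the slots. The omitted slots cost only $P^{O(\varepsilon)n}$, so we obtain:

| Wrong indices | Number of triples | Acceptance probability, at most |
|---|---|---|
| common only | $O(P^{n(c_1+c_2-C_0\varepsilon)})$ | $P^{-n(N-O(\varepsilon))}$ |
| private only | $O(P^{n(p_j-C_0\varepsilon)})$ | $P^{-n(p_j-O(\varepsilon))}$ |
| both | $O(P^{n(p_j+c_1+c_2-C_0\varepsilon)})$ | $P^{-n(N+q_j-O(\varepsilon))}$ |

Choose $C_0$ larger than the constants in the last column. By (10), the product in each row tends to zero. In the last frame only the first row occurs.

Hence some deterministic codebooks have vanishing error probability. Letting $\varepsilon\to0$ and $B\to\infty$ achieves $d$.

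Finally, let $M\le N$. Use one frame with only common codewords, and take $c_j=d_j$. By (12), a pair with one wrong index is accepted with probability at most $P^{-n(M-O(\varepsilon))}$. For two wrong indices the bound is $P^{-n(\rho-O(\varepsilon))}$. So $d_j\le M$ and $d_1+d_2\le\rho$ suffice. ∎

**Remark.** Without (1), the same proof achieves every point of (2) with $d_1+d_2\le N+k\min_i\bar\beta_i$. This is Proposition 1 of [1].

## 5. Lemma 2 under (A3b)

This section is needed only when $M>2N$ and (A3a) fails, for instance because the users' errors are dependent. Then $Q$ may depend on $E$, so we prove a bound that holds for every $Q$. The argument is the potential method from projection theorems [12], which is closely related to aligned images [11].

Here $k=N$. By (7) and (A3b), $E$ is independent of $(X,U,K)$. Fix $(U,K)$, let $X'$ be a conditionally independent copy of $X$, and put
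$$\varphi(x)=\mathbb E\,(1+|x-X'|^2)^{-N}.$$

**Lower bound.** Let $f_H$ be the density of $HX+Z$ given $H$, and let $Z'$ be an independent copy of $Z$. Then $\mathbb E f_H(Hx+Z)$ is the density at zero of $H(x-X')+Z-Z'$. Given $X'$, this vector is Gaussian with covariance $(2+\sigma^2|x-X'|^2)I$. So that density is at most $(1+\sigma^{-2})^N\varphi(x)$. By Jensen's inequality,
$$h(HX+Z\mid H)\ge-\mathbb E\log\varphi(X)-N\log(1+\sigma^{-2}).$$

**Upper bound.** Fix $\theta>0$ and any $N\times M$ matrix $Q$ with orthonormal rows. For a suitable constant $c_\theta$,
$$g(y)=c_\theta\,\mathbb E\,(1+|y-QX'|^2)^{-N(1+\theta)}$$
is a probability density on $\mathbb C^N$. Also
$$1+|QS-QX'|^2\le2(1+|Z^\circ|^2)(1+|X-X'|^2).$$
Gibbs' and Jensen's inequalities therefore give
$$h(QS)\le-\mathbb E\log g(QS)\le-(1+\theta)\,\mathbb E\log\varphi(X)+C_\theta .$$

Average both bounds, using (7). Inequality (3) with $A=T=H$ gives $h(HX+Z\mid U,\Omega)\lesssim a$. Hence
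$$b\le h(QS\mid U,\Omega)\lesssim(1+\theta)(a+N\alpha L)+C_\theta .$$
Since $a\lesssim NL$, letting $\theta\to0$ slowly enough with $P$ proves Lemma 2. This completes the proof of the theorem. ∎

## 6. Why the two corrections are needed

**The IC with $M<N$.** Here the weighted bounds of [1] read $d_1+d_2\le M$. But for $M=1$ and $N=2$, each receiver can invert its $2\times2$ channel, so $(1,1)$ is achievable without feedback. Our corrected region agrees with [4, Theorem 2].

**The case $M>2N$ without (A3).** We use the blind alignment scheme of [10] on the BC with $M=3$ and $N=1$.

Index the slots of an eight-slot frame by $(p,q)\in\{0,1,2\}^2\setminus\{(0,0)\}$. In slot $(p,q)$, let the two channels be $g_p$ and $h_q$. These six row vectors are independent standard Gaussians, drawn afresh in each frame. A channel's estimate is zero until its frame ends and exact afterward. Then (A1), (A2) and (1) hold, with $\alpha\equiv0$ and $\beta\equiv1$.

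Send $x_{pq}=\xi_q+\zeta_p$, where $\xi_0=\zeta_0=0$. The vectors $\xi_1,\xi_2\in\mathbb C^3$ are for user 1, and $\zeta_1,\zeta_2\in\mathbb C^3$ are for user 2. With $y_{00}:=0$, receiver 1 computes
$$y_{pq}-y_{p0}=g_p\xi_q+\text{noise}\qquad(p=0,1,2;\ q=1,2).$$
It thus obtains six interference-free streams in eight slots, and by symmetry so does receiver 2. The pair $(3/4,3/4)$ is achievable, yet it violates the bound $2d_1+d_2\le2$ in (2). So when $M>2N$, the theorem requires some hypothesis beyond independence from the estimates.
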